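\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dehn}{\mathrm{Dehn}^+}
\newcommand{\Stein}{\mathrm{Stein}}
\newcommand{\Strong}{\mathrm{Strong}}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\Veer}{\mathrm{Veer}}
\newcommand{\OzSz}{\mathrm{OzSz}}

\title{Monoids of fillable monodromies that are not finitely generated up to conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the monoid of Stein-fillable monodromies on a compact surface with boundary is generated by finitely many conjugacy classes if and only if the surface is planar. In positive genus, finite generation fails for every monoid between the Stein-fillable and the right-veering one, so no finite list of extra generators can restore the equivalence between fillability and factorisability.
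\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Through the Giroux correspondence~\cite{Giroux}, every property of contact 3-manifolds singles out a subset of the mapping class group $\Gamma_\Sigma$ of a surface $\Sigma$ with boundary, namely the monodromies of those open books whose contact structures have the property. The three notions of fillability and tightness give a chain
\[
\Dehn(\Sigma)\subset\Stein(\Sigma)\subset\Strong(\Sigma)\subset\Weak(\Sigma)\subset\Tight(\Sigma)\subset\Veer(\Sigma),
\]
which starts with the products of positive Dehn twists and ends with the right-veering classes of Honda, Kazez and Mati\'c~\cite{HKM1}. The set $\OzSz(\Sigma)$ of monodromies with non-zero Heegaard Floer contact invariant also lies between $\Stein(\Sigma)$ and $\Tight(\Sigma)$~\cite{OS}. All of these sets are monoids, by work of Baldwin~\cite{BaldwinMonoids}, Baker, Etnyre and Van Horn-Morris~\cite{BEV} and Wand~\cite{WandTight}, but only the first comes with a generating set. Etnyre and Van Horn-Morris~\cite[Section~6]{EV} asked for generators of the others, and whether finitely many suffice. They observed that the literal answer is negative, since infinitely many Dehn twists are needed. Dehn twists, however, fall into finitely many conjugacy classes. The question that remains is which of these monoids are \emph{finitely generated up to conjugacy}, that is, generated by the conjugates of finitely many elements.

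For planar $\Sigma$, the theorems of Wendl~\cite{Wendl} and of Niederkr\"uger and Wendl~\cite{NW} give $\Weak(\Sigma)=\Dehn(\Sigma)$, so the answer is positive for the three fillable monoids. In positive genus, Dehn twists do not generate $\Stein(\Sigma)$. This was shown by Wand~\cite{WandFact} and by Baker, Etnyre and Van Horn-Morris~\cite{BEV} in genus at least two, and by Brejevs and Wand~\cite{BW1,BW2} in genus one. One could still hope that a few additional generators would account for the difference. The closest result in this direction that we know of is due to Honda, Kazez and Mati\'c~\cite[Corollary~2.7]{HKM2}, who ruled out a finite list of additional generators for the right-veering monoid of the one-holed torus. All but finitely many of the classes they use are not Stein-fillable, by a theorem of Lisca~\cite{Lisca}. Here we answer the question for all of the above monoids in positive genus.

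\begin{thm}
\label{thm:main}
Let $\Sigma$ have positive genus, and let $S\subset\Veer(\Sigma)$ be finite. Then some element of $\Stein(\Sigma)$ is not a product of positive Dehn twists and conjugates of elements of $S$. In particular, no monoid $M$ with $\Stein(\Sigma)\subset M\subset\Veer(\Sigma)$ is finitely generated up to conjugacy.
\end{thm}

The same obstruction applies to tight planar open books.

\begin{thm}
\label{thm:planar}
Let $\Sigma$ be planar with at least four boundary components, and let $S\subset\Veer(\Sigma)$ be finite. Then some element of $\Tight(\Sigma)$ is not a product of positive Dehn twists and conjugates of elements of $S$.
\end{thm}

\begin{cor}
\label{cor:list}
Each of $\Stein(\Sigma)$, $\Strong(\Sigma)$ and $\Weak(\Sigma)$ is finitely generated up to conjugacy if and only if $\Sigma$ is planar. Each of $\Tight(\Sigma)$ and $\Veer(\Sigma)$ is finitely generated up to conjugacy if and only if $\Sigma$ is a disc, an annulus or a pair of pants.
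\end{cor}

\begin{rem}
A factorisation into conjugates of elements of $S$ describes a fibration over the disc with prescribed local monodromies. Theorem~\ref{thm:main} therefore says that Wendl's theorem cannot be extended to any page of positive genus by allowing finitely many new types of singular fibre with right-veering monodromy, even non-fillable ones. One case of the question is not decided here: that of $\OzSz(\Sigma)$ for planar $\Sigma$ with at least four boundary components.
\end{rem}

Section~\ref{sec:defs} fixes conventions. In Section~\ref{sec:family} we show that a fixed amount of boundary twisting on the one-holed torus compensates for any negative power of a non-separating twist, as far as Stein fillability is concerned. In Section~\ref{sec:obstruction} we use actions of the braid group $B_3$ on the line to show that finitely many conjugacy classes cannot achieve this.

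\section{Basic definitions}
\label{sec:defs}

Our surfaces are compact, connected and oriented, with non-empty boundary, and $\Sigma_{g,n}$ has genus $g$ and $n$ boundary components. Mapping classes fix the boundary pointwise and are composed from right to left. The positive (right-handed) Dehn twist about a curve $c$ is $\tau_c$. We use the following facts from~\cite{FM}. One has $f\tau_cf^{-1}=\tau_{f(c)}$, and $\tau_a\tau_b(a)=b$ whenever $a$ and $b$ meet once. If $c_1,\dots,c_k$ is a chain of curves and $k$ is odd, then $(\tau_{c_1}\cdots\tau_{c_k})^{k+1}$ is the product of the twists about the two boundary components of a neighbourhood of the chain. For $k=2$ the neighbourhood is a one-holed torus, and $(\tau_{c_1}\tau_{c_2})^3$ is the right-handed \emph{half twist} about its boundary. This map acts by the elliptic involution away from a collar, and its square is the boundary twist. We identify $\Gamma_{\Sigma_{1,1}}$ with $B_3$ by $\tau_{c_i}\mapsto\sigma_i$, and write $z=(\sigma_1\sigma_2)^3$ for the generator of the centre.

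Write $f\geqslant g$ if $fg^{-1}\in\Dehn(\Sigma)$. As $\Dehn(\Sigma)$ is closed under conjugation, this relation is transitive and invariant under multiplication on both sides. In particular, deleting positive twists from anywhere in a word gives a smaller element.

The arcs in $\Sigma$ that start at a given boundary point, taken up to isotopy relative to their endpoints, are totally ordered from left to right, and $\Gamma_\Sigma$ preserves this order. A class is \emph{right-veering} if it sends every arc to itself or to its right.

Suppose that $\Sigma$ is obtained from $T$ by attaching 1-handles. Extension by the identity identifies $\Gamma_T$ with the subgroup of $\Gamma_\Sigma$ fixing the co-cores. On the supported contact manifolds it has the effect of a connected sum with copies of the standard $S^1\times S^2$. Hence $\Stein(T)\subset\Stein(\Sigma)$, and $\Tight(T)\subset\Tight(\Sigma)$ by~\cite{Colin}. If there is a single handle and the curve $c$ meets its co-core once, then $(\Sigma,\tau_c\varphi)$ is a \emph{positive stabilisation} of $(T,\varphi)$. Positive stabilisation and conjugation of the monodromy do not change the supported contact manifold. We write $\cong$ between open books that support contactomorphic manifolds. Destabilisations will be found as follows.

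\begin{lem}
\label{lem:destab}
Let $\lambda\subset\Sigma$ be an arc joining two different boundary components, and let $F$ be obtained by capping one of them with a disc. Suppose that $\psi(\lambda)=\tau_c(\lambda)$ for a curve $c$ meeting $\lambda$ once. Then $(\Sigma,\psi)\cong(F,\psi')$, where $\psi'$ is the image of $\tau_c^{-1}\psi$ in $\Gamma_F$.
\end{lem}

\begin{proof}
The class $\tau_c^{-1}\psi$ fixes $\lambda$, so it is supported in the surface $T$ obtained by cutting along $\lambda$. Thus $(\Sigma,\psi)$ is a positive stabilisation of $(T,\tau_c^{-1}\psi)$. The surface $F$ is $T$ with a disc attached along one boundary interval, so the inclusion $T\to F$ is isotopic to a diffeomorphism.
\end{proof}

\section{A family of Stein-fillable monodromies with unbounded negative twisting}
\label{sec:family}

This section is devoted to the following statement.

\begin{prop}
\label{prop:family}
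For every $n\geqslant0$, the class $z^7\sigma_1^{-n}$ belongs to $\Stein(\Sigma_{1,1})$.
\end{prop}

Non-positive elements of $\Stein(\Sigma_{1,1})$ were first constructed by Brejevs and Wand~\cite{BW2}. Proposition~\ref{prop:family} is a result of the same kind, and we claim no priority for it. We include a proof because we need the exponent of $z$ to be independent of $n$; its value does not matter. We first pass to a genus two page, and then find a positive factorisation there.

\subsection{Passing to genus two}

Give the annulus $(\R/4\Z)\times[-1,1]$ coordinates $(x,y)$, and call its boundary components $\delta_\pm=\{y=\pm1\}$. Replace small round discs centred at $(1,0)$ and $(3,0)$ by one-holed tori $N_1$ and $N_2$, in such a way that the translation $x\mapsto x+2$ extends to an involution $R$ of the resulting surface $\widetilde F\cong\Sigma_{2,2}$. Let $c_3$ be an $R$-invariant curve that follows $\{y=0\}$ and crosses each $N_i$ in a non-separating arc. Choose a non-separating curve $c_1\subset N_1$ disjoint from $c_3$, and a curve $c_2\subset N_1$ meeting each of $c_1$ and $c_3$ once. Put $c_4=R(c_2)$ and $c_5=R(c_1)$. Then $c_1,\dots,c_5$ is a chain with regular neighbourhood $\widetilde F$. Set
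\[
t_i=\tau_{c_i},\qquad p_1=t_2t_1,\qquad p_2=t_4t_5,\qquad p=p_1p_2,\qquad z_i=p_i^3,
\]
so that $z_i$ is the half twist about $\partial N_i$.

Let $D$ be the image of the Garside element of $B_6$ under $\sigma_i\mapsto t_i$. The Garside element is represented by any positive word of length $15$ whose permutation reverses the six strands. In particular,
\begin{equation}
\label{eq:garside}
D=(t_3p)^3=X\,(t_1t_2t_1)(t_5t_4t_5),\qquad\text{where }X=(t_3t_2t_1)(t_4t_3t_2)(t_5t_4t_3).
\end{equation}
We have $Dt_iD^{-1}=t_{6-i}$, and $D^2=(t_1\cdots t_5)^6=\tau_{\delta_+}\tau_{\delta_-}$.

\begin{lem}
\label{lem:shear}
The class $D$ is represented by the map that equals $R$ on the part $|y|\leqslant\frac12$, which contains $N_1$ and $N_2$, and equals $(x,y)\mapsto(x+\kappa(y),y)$ elsewhere. Here $\kappa$ increases from $0$ to $2$ on $[-1,-\frac12]$ and from $2$ to $4$ on $[\frac12,1]$.
\end{lem}

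\begin{proof}
Call this map $D'$. Then $D^{-1}D'$ preserves every $c_i$, so it is freely isotopic to the identity or to the hyperelliptic involution of the chain. The latter exchanges $\delta_+$ and $\delta_-$ and is excluded. Hence $D^{-1}D'$ lies in the central, torsion-free subgroup generated by the boundary twists. It is trivial because $D'^2=\tau_{\delta_+}\tau_{\delta_-}=D^2$.
\end{proof}

Let $F\cong\Sigma_{2,1}$ be obtained by capping $\delta_-$. We keep the same names for the images of curves and mapping classes in $F$.

\begin{lem}
\label{lem:trade}
For all $g\in\Gamma_{N_1}$ and $j\in\Z$, we have $(F,Dz_2^{-1}g\,t_3^{\,j})\cong(N_1,z_1^{2j+3}g)$.
\end{lem}

For $j=0$ the open book on the left is the $(2,1)$-cable studied in~\cite{BEV}. We shall need $j=1$.

\begin{proof}
Denote the open book on the left by $\mathcal O_j(g)$. We construct an open book with page $\widetilde F$ that destabilises in two ways, using two arcs and two curves.

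Let $\beta=\{0\}\times[-1,1]$. Let $\alpha$ be the arc that rises from $(0,-1)$ until it has just crossed $c_3$, runs to the left along the upper side of $c_3$, through $N_2$, as far as $x=-2$, and then rises to $\delta_+$. Let $c$ be the curve that goes once around the annulus, below $N_1$ and above $N_2$. Finally, consider a thin neighbourhood of the union of $\delta_-$, the lower half of $\beta$ and the lower side of $c_3$. It is a pair of pants bounded by $\delta_-$, $c_3$ and a third curve, which we call $b$. Both $b$ and $N_1$ are disjoint from $\alpha$ and $\beta$. In $F$, the curve $b$ becomes isotopic to $c_3$, and $c$ becomes isotopic to $\partial N_2$.

By Lemma~\ref{lem:shear}, the arc $D(\beta)$ travels once around the annulus to the right, below $N_1$ and above $N_2$. As $z_2$ fixes $\beta$, this gives
\begin{equation}
\label{eq:beta}
Dz_2^{-1}(\beta)=\tau_c(\beta).
\end{equation}
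The arc $t_3(\alpha)$ rises from $(0,-1)$, passes through $N_1$ from left to right along $c_3$, and rises to $(2,1)$. The arc $D(\alpha)$ goes to the right below $N_1$, passes through $N_1$ from right to left along $c_3$, and then goes to the right above $N_1$ to end at $(2,1)$. The second arc is the image of the first under the right-handed half twist about $\partial N_1$. Therefore
\begin{equation}
\label{eq:alpha}
Dz_2^{-1}(\alpha)=z_1^{-1}D(\alpha)=t_3(\alpha).
\end{equation}

The class $g\tau_b^{\,j}$ fixes both arcs, so \eqref{eq:beta} and \eqref{eq:alpha} also hold with $Dz_2^{-1}g\tau_b^{\,j}$ in place of $Dz_2^{-1}$. Applying Lemma~\ref{lem:destab} to $\alpha$ and to $\beta$, we get
\[
(F,\,t_3^{-1}Dz_2^{-1}g\,t_3^{\,j})\;\cong\;(\widetilde F,\,Dz_2^{-1}g\,\tau_b^{\,j})\;\cong\;(F,\,z_2^{-2}Dz_2^{-1}g\,t_3^{\,j}).
\]
Since $z_2^{-2}D=Dz_1^{-2}$, this says that $\mathcal O_{j-1}(g)\cong\mathcal O_j(z_1^{-2}g)$. It thus suffices to treat $\mathcal O_{-1}(g)$. The same display with $j=0$ shows that $\mathcal O_{-1}(g)\cong(\widetilde F,Dz_2^{-1}g)$.

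Put $\Delta_1=t_1t_2t_1$ and $\Delta_2=t_5t_4t_5$, so that $z_2=\Delta_2^2$. As $\Delta_2$ commutes with $g$, the class $Dz_2^{-1}g$ is conjugate to
\[
\Delta_2^{-1}D\Delta_2^{-1}g=D\Delta_1^{-1}\Delta_2^{-1}g=Xg.
\]
If the twist about the last curve of a chain occurs exactly once in a word, and positively, then deleting it and shortening the chain is a positive destabilisation, up to conjugation. We do this three times, rewriting by braid relations in between:
\begin{align*}
Xg\ &\rightsquigarrow\ (t_3t_2t_1)\,t_4t_3t_2t_4t_3\,g=(t_3t_2t_1)\,t_3t_4t_3t_2t_3\,g\\
&\rightsquigarrow\ (t_3t_2t_1)\,t_3^2t_2t_3\,g=t_2^2t_1t_2\,(t_3t_2t_1)\,g\\
&\rightsquigarrow\ t_2^2t_1t_2^2t_1\,g=z_1g.
\end{align*}
Hence $\mathcal O_{-1}(g)\cong(N_1,z_1g)$, as required.
\end{proof}

\subsection{Absorbing negative twists}

We now work in $\Gamma_F$. The idea of producing arbitrarily many positive twists by cancelling the two boundary twists of a chain relation against commutators comes from Baykur, Korkmaz and Monden~\cite{BKM}, and was developed in~\cite{DKP,BMV}.

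Let $e=z_1^{-1}z_2(c_3)$.

\begin{lem}
\label{lem:pair}
The curves $c_1,c_3,c_5$ and $e$ are pairwise disjoint up to isotopy in $F$, and $t_3\tau_e\geqslant t_1^4t_5^4$.
\end{lem}

\begin{proof}
Regard the complement of $N_1\cup N_2$ in $F$ as a cylinder from $\partial N_1$ to $\partial N_2$ with one hole, bounded by $\partial F$. The curve $c_3$ crosses the cylinder in two opposite straight arcs. The elliptic involution of $N_i$ preserves the arc $c_3\cap N_i$, so $e$ agrees with $c_3$ in $N_1\cup N_2$. In the cylinder, each of its two arcs makes half a turn near one end and turns back near the other. If we pull both arcs straight, they sweep out the two halves of the cylinder, and exactly one of them crosses the hole. So $e$ is obtained by sliding $c_3$ across $\partial F$ along a path in the cylinder.

It follows that $c_3$, $e$ and $\partial F$ bound a pair of pants disjoint from $c_1$ and $c_5$. Since $c_3$ is non-separating, the rest of $F$ is a two-holed torus $Q$ bounded by $c_3$ and $e$. The classes of $c_1,c_3,c_5$ in $H_1(F)$ are pairwise linearly independent, so $c_1$ and $c_5$ are non-separating and non-isotopic in $Q$. They are therefore the ends of a chain $c_1,c_0,c_5$ with regular neighbourhood $Q$. The chain relation gives $t_3\tau_e=(t_1\tau_{c_0}t_5)^4\geqslant t_1^4t_5^4$.
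\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
By~\eqref{eq:garside},
\[
\rho:=Dz_1^{-1}z_2^{-1}=t_3\cdot pt_3p^{-1}\cdot p^2t_3p^{-2}.
\]
Define
\[
f=p_1t_3\cdot t_2,\qquad
h=p_1t_3\cdot p_2^2\,(p^2t_3p^{-2})\,p_1^4\cdot t_2,\qquad
\Phi=p_1t_3\cdot p_2^2\,\rho\,p_1^4\cdot t_2 .
\]
Deleting positive twists shows that $\Phi\geqslant h\geqslant f\geqslant1$.

We claim that $f(c_3)=c_1$ and $h(e)=c_5$. The first equality follows from $t_3t_2(c_3)=c_2$ and $t_2t_1(c_2)=c_1$. For the second, note that
\[
p^{-2}p_1^4t_2\cdot z_1^{-1}z_2=p_1^{-1}t_2\,p_2=t_1^{-1}t_4t_5 .
\]
Hence $t_3p^{-2}p_1^4t_2(e)=t_3t_4(c_3)=c_4$. Next, $p_2^2p^2(c_4)=z_2t_4t_5(c_4)=c_5$, and $p_1t_3$ fixes $c_5$. This proves the claim.

Thus $h\tau_e^{-n}=t_5^{-n}h$ and $ft_3^{-n}=t_1^{-n}f$, and so
\[
h\,\tau_e^{-n}t_3^{-n}t_1^nt_5^n
=t_5^{-n}\,h\,t_3^{-n}t_1^nt_5^n
\geqslant t_5^{-n}\,f\,t_3^{-n}t_1^nt_5^n
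=t_5^{-n}t_1^{-n}\,f\,t_1^nt_5^n\geqslant1 .
\]
Together with Lemma~\ref{lem:pair}, this yields
\[
\Phi\geqslant h\geqslant t_5^{-n}t_1^{-n}(t_3\tau_e)^n\geqslant t_1^{3n}t_5^{3n}\geqslant t_1^n .
\]
So $\Phi t_1^{-n}$ is a product of positive twists, and belongs to $\Stein(F)$.

Since $p_2^2\rho=\rho p_1^2$, we have $\Phi t_1^{-n}=p_1t_3\,\rho\,z_1^2\,t_2t_1^{-n}$. This is conjugate to $Dz_2^{-1}g\,t_3$ with $g=z_1t_2t_1^{-n}t_2t_1$. By Lemma~\ref{lem:trade}, the class $z^6\sigma_2\sigma_1^{-n}\sigma_2\sigma_1$ lies in $\Stein(\Sigma_{1,1})$, and so does its conjugate $z^6\sigma_1^{-n}\sigma_2\sigma_1\sigma_2$. Multiplying by the positive word $\sigma_2\sigma_1\sigma_2$ gives $z^7\sigma_1^{-n}$.
\end{proof}

\section{Failure of finite generation}
\label{sec:obstruction}

Positive factorisations are obstructed in~\cite{BEV,BW1} with the help of a count of twists, that is, a homomorphism to an abelian group. Our generators may have negative exponent sum and may be used many times, so we replace the count by a non-abelian one that is adapted to the generators.

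For an integer $w\geqslant6$, let $M_w\subset B_3$ be the monoid generated by the conjugates of $\sigma_1$ and of $z\sigma_1^{-w}$.

\begin{lem}
\label{lem:count}
If $z^k\sigma_1^{-n}\in M_w$, then $n\leqslant kw$.
\end{lem}

For $w=6$ this is just the exponent sum. In general we use a lift of the $(2,3,w)$ triangle group. These representations are versions of the Burau representation at roots of unity, which was used in a similar spirit by Orevkov~\cite{Orevkov} and by Gambaudo and Ghys~\cite{GG}.

\begin{proof}
The universal cover of $\mathrm{PSL}_2(\R)$ acts on the universal cover $\R$ of the circle at infinity $\R/\Z$ of the hyperbolic plane. For a point $P$ of the plane, let $s\mapsto r_P^s$ be the lift of the one-parameter group of rotations about $P$ through the angle $2\pi s$. The map $r_P^s$ moves every point of $\R$ to the right if $s>0$, and to the left if $s<0$. Moreover, $r_P^1$ is the unit translation for every $P$.

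We have $B_3=\langle\mu,\nu\mid\mu^2=\nu^3\rangle$, where $\mu=\sigma_1\sigma_2\sigma_1$ and $\nu=\sigma_1\sigma_2$. In these terms $z=\mu^2$ and $\sigma_1=\nu^{-1}\mu$. Given points $P$ and $P'$ at distance $\ell$, define a homomorphism $\theta$ by
\[
\theta(\mu)=r_P^{1/2},\qquad\theta(\nu)=r_{P'}^{1/3}.
\]
Then $\theta(z)$ is the unit translation, and the image of $\theta(\sigma_1)$ in $\mathrm{PSL}_2(\R)$ has trace $\pm\sqrt3\cosh\ell$. While $\sqrt3\cosh\ell<2$, we therefore have $\theta(\sigma_1)=r_O^s$ for some point $O$ and some $s\notin\Z$ with $|2\cos\pi s|=\sqrt3\cosh\ell$. The number $s$ depends continuously on $\ell$ and equals $\frac16$ at $\ell=0$. Hence it takes every value in $(0,\frac16]$, and we choose $\ell$ so that $s=1/w$.

Now $\theta(z\sigma_1^{-w})$ is the identity, and every conjugate of $\theta(\sigma_1)$ moves all points to the right. So no element of $\theta(M_w)$ moves a point to the left. The lemma follows, because $\theta(z^k\sigma_1^{-n})=r_O^{\,k-n/w}$.
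\end{proof}

Call a 3-braid right-veering if it is so as an element of $\Gamma_{\Sigma_{1,1}}$. The next lemma is a uniform version of Baldwin's description of generators for these braids, which is recalled in~\cite[Section~6]{EV}.

\begin{lem}
\label{lem:bounded}
Let $\mathcal C$ be a finite union of conjugacy classes of $B_3/\langle z\rangle\cong\mathrm{PSL}_2(\Z)$. Then there is $w\geqslant6$ such that every right-veering braid with image in $\mathcal C$ belongs to $M_w$.
\end{lem}

\begin{proof}
By Murasugi~\cite{Murasugi}, each conjugacy class of $B_3/\langle z\rangle$ is represented by a braid $u$ of one of the following forms:
\begin{enumerate}
\item $\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_r}$, where the $a_i\geqslant0$ are not all zero;
\item $\sigma_2^m$, where $m\in\Z$;
\item $\sigma_1^{m}\sigma_2^{-1}$, where $m\in\{-1,-2,-3\}$.
\end{enumerate}
The braid $z^du$ is right-veering if and only if either $d\geqslant1$, or $d=0$ and $u=\sigma_2^m$ with $m\geqslant0$~\cite{HKM2,BaldwinGenusOne}. In the second case it lies in every $M_w$.

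Fix one representative $u$ for each class in $\mathcal C$. For $w$ large, all the chosen representatives of types (1) and (2) satisfy $u\geqslant\sigma_2^{-w}$. For $d\geqslant1$ we then have $z^du\geqslant z\sigma_2^{-w}$, so $z^du\in M_w$. If $u$ has type (3) and $d\geqslant1$, then
\[
z^du\geqslant z\sigma_1^{-3}\sigma_2^{-1}=\sigma_2\sigma_1^2\sigma_2\sigma_1^{-1}\sigma_2^{-1}.
\]
The last braid is conjugate to $\sigma_1\sigma_2$, so again $z^du\in M_w$.
\end{proof}

To pass to larger pages, let $T$ be $\Sigma_{1,1}$ or $\Sigma_{0,4}$, and define $\pi\colon\Gamma_T\to B_3$ as follows. For $\Sigma_{1,1}$ it is our usual identification. For $\Sigma_{0,4}$, with boundary components $\delta_0,\dots,\delta_3$, it is induced by collapsing $\delta_1,\delta_2,\delta_3$ to marked points.

In both cases $\pi$ sends right-veering classes to right-veering braids. Indeed, in the second case the braid sends each arc from $\delta_0$ to a marked point to itself or to its right. Every essential arc in the branched double cover $\Sigma_{1,1}$ is the preimage of such an arc, up to an isotopy that may slide its endpoints.

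\begin{lem}
\label{lem:localise}
Let $\Sigma$ be obtained from $T$ by attaching 1-handles, possibly none, and let $S\subset\Veer(\Sigma)$ be finite. Then there is $w\geqslant6$ with the following property. If $\psi\in\Gamma_T$ is a product in $\Gamma_\Sigma$ of positive Dehn twists and conjugates of elements of $S$, then $\pi(\psi)\in M_w$.
\end{lem}

\begin{proof}
Add to $S$ one positive Dehn twist from each conjugacy class, and write $\psi=f_1\cdots f_k$ with each $f_i$ conjugate in $\Gamma_\Sigma$ to an element of $S$. Let $\lambda$ be the co-core of a handle. In the sequence
\[
\lambda,\quad f_1(\lambda),\quad f_1f_2(\lambda),\quad\dots,\quad\psi(\lambda)=\lambda,
\]
each arc equals the previous one or lies to its right. So all of them are equal, and every $f_i$ fixes every co-core. Thus $f_i\in\Gamma_T$. Arcs of $T$ are ordered in $T$ as they are in $\Sigma$, so $f_i$ is right-veering on $T$, and $\pi(f_i)$ is a right-veering braid.

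By Lemma~\ref{lem:bounded}, it remains to show that the image $A_i\in\mathrm{PSL}_2(\Z)$ of $\pi(f_i)$ lies in one of finitely many conjugacy classes that depend only on $S$. There are finitely many classes of elements of finite order, so we may assume that $A_i$ is hyperbolic or parabolic.

If $A_i$ is hyperbolic, then $f_i\in\Gamma_\Sigma$ has a single pseudo-Anosov component, whose stretch factor is the spectral radius of $A_i$. The stretch factor is invariant under conjugation in $\Gamma_\Sigma$, so there are finitely many possibilities for $|\operatorname{tr}A_i|$. Only finitely many hyperbolic conjugacy classes have a given trace.

If $A_i$ is parabolic, it is conjugate to the image of $\sigma_1^m$ for some $m\neq0$. Then $f_i^2$ is a product of twists about the components of $\partial T$ and a power of the twist about one non-peripheral curve of $T$. The exponent of this last twist is $2m$ if $T=\Sigma_{1,1}$, and $m$ if $T=\Sigma_{0,4}$. These curves remain essential and pairwise non-isotopic in $\Sigma$, since $\pi_1(T)$ is a free factor of $\pi_1(\Sigma)$. The exponents of a multitwist are invariant under conjugation, so there are finitely many possibilities for $m$.
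\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surface $\Sigma$ is obtained from $T=\Sigma_{1,1}$ by attaching 1-handles. Let $w$ be given by Lemma~\ref{lem:localise}, and put $\psi=z^7\sigma_1^{-7w-1}$. By Proposition~\ref{prop:family}, $\psi\in\Stein(T)\subset\Stein(\Sigma)$. By Lemma~\ref{lem:count}, $\psi\notin M_w$. Hence $\psi$ is not a product of positive twists and conjugates of elements of $S$. For the last assertion of the theorem, apply this to an arbitrary finite subset $S$ of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Now $\Sigma$ is obtained from $T=\Sigma_{0,4}$ by attaching 1-handles. Let $w$ be given by Lemma~\ref{lem:localise}, let $a\subset T$ be the curve with $\pi(\tau_a)=\sigma_1^2$, and put
\[
\psi=(\tau_{\delta_0}\tau_{\delta_1}\tau_{\delta_2}\tau_{\delta_3})^2\,\tau_a^{-w-1}.
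\]
Ito and Kawamuro~\cite{IK} proved that a planar open book supports a tight contact structure if its fractional Dehn twist coefficient exceeds $1$ at every boundary component. All four coefficients of $\psi$ equal $2$, so $\psi\in\Tight(T)\subset\Tight(\Sigma)$. On the other hand, $\pi(\psi)=z^2\sigma_1^{-2w-2}$ is not in $M_w$, by Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
The negative statements follow from Theorems~\ref{thm:main} and~\ref{thm:planar}. In each remaining case the monoid equals $\Dehn(\Sigma)$, which is generated by finitely many conjugacy classes of twists. For the fillable monoids of a planar surface this equality is~\cite{Wendl,NW}. On a disc, an annulus or a pair of pants, every mapping class is a boundary multitwist, and it is right-veering exactly when its exponents are non-negative.
\end{proof}

\end{document}
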